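# Optimal Gaussian Coupling for Non-Stationary Random Fields, with Application to Simultaneous Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous inference for spatial data rests on replacing the noise by a Gaussian field. For dependent fields on $\mathbf Z^d$, $d\ge2$, existing strong approximations assume stationarity and do not go below the fourth root of the sample size. This paper finds the optimal error up to logarithmic factors. Let a non-stationary field be observed at $N$ sites and have $M>2$ moments, and let the tail sums of its physical dependence measure decay like $r^{-A}$. Given any family of linear forms, we couple the field with a Gaussian field of the same covariance. When the covariance is non-degenerate, the largest error is of order $\gamma_2\,(N^{1/M}+N^{1/2-A/d})$, where $\gamma_2$ is the factorization norm of the family. Without non-degeneracy the second term becomes $N^{1/2-A/(d+A)}$. None of the three exponents can be lowered, nor can the factor $\gamma_2$. For rectangle sums this gives a Komlós–Major–Tusnády theorem in every dimension, with polylogarithmic error for light-tailed, weakly dependent fields. As an application, a multiplier bootstrap is shown to be valid over all locations and a wide range of bandwidths at once.

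## 1 Introduction

A random field observed on a set $\Lambda\subset\mathbf Z^d$ of $N$ sites is a collection $\{\epsilon_i\}$ of dependent random variables. Smoothers and scan statistics see such a field through linear forms $\sum_i a_{v,i}\epsilon_i$, and simultaneous inference needs the joint behaviour of very many of them. The most versatile description is a coupling, that is, a Gaussian field $\{Z_i\}$ on the same probability space whose linear forms are all close to those of $\{\epsilon_i\}$. For partial sums of an i.i.d. sequence with $M$ moments, the optimal error is of order $N^{1/M}$ (Komlós, Major and Tusnády, 1975, 1976). For dependent fields with $d\ge2$, this rate has to our knowledge been out of reach once $M>4$.

**Example 1.** Observe the Ising model above its critical temperature on an $n\times n$ grid. The best available coupling of its rectangle sums has an error of about $n^{1/2}$, so it says nothing about windows with fewer than $n$ sites. Corollary 1 below reduces the error to a power of $\log n$.

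The objective of this paper is to determine the optimal coupling error for the non-stationary fields of Zhang and Zhou (2024), in every dimension, on every finite domain and for every family of linear forms. Up to logarithms, the worst-case error per unit of factorization norm is

$$
N^{1/M}+N^{1/2-A/d}\quad\text{for non-degenerate fields},\qquad N^{1/M}+N^{1/2-A/(d+A)}\quad\text{in general}.
$$

The rate $N^{1/M}$ of the independent case is therefore guaranteed exactly when $A\ge d(M-2)/(2M)$ in the first class, and exactly when $A\ge d(M-2)/(M+2)$ in the second. A lower bound on the covariance is often imposed for convenience. Here it changes the answer: for light tails, it halves the decay that is needed.

The usual proofs cut the domain into nearly independent blocks and pay for the block boundaries. We do not discard any boundary. The field is split into exactly orthogonal pieces, one for each spatial scale, and the innovations are revealed in random order. Each jump of the resulting martingale is then shrunk to zero along a curve, which removes directions of small variance first and moves the different scales at different speeds. Two choices of these speeds produce the two rates.

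### 1.1 Literature Review

For time series, the rate $N^{1/M}$ under the physical dependence measure of Wu (2005) is due to Berkes, Liu and Wu (2014). Karmakar and Wu (2020) and Bonnerjee, Karmakar and Wu (2024) treat non-stationary series. These results need a decay exponent that grows with $M$. Jirak (2023) identified the critical exponent $1/2$ for the Berry–Esseen bound.

For independent arrays on a cube of side $n$, Rio (1993) obtained the error $n^{(d-1)/2}+n^{d/M}$ up to logarithms, and Rio (1997) removed the first term for planar rectangles. Berkes and Morrow (1981) and Bulinski and Shashkin (2006) considered dependent fields, and El Machkouri, Volný and Wu (2013) proved the central limit theorem under physical dependence.

The closest work is Bonnerjee and Karmakar (2026). They couple the rectangle sums of a stationary field almost surely with those of white noise, with error $n^{(d-1)/2}+n^{d/M}$ up to logarithms. They also show that the first term is unavoidable for that target, so any further progress must match the covariance. Their own covariance-matching step has error $N^{1/\min(M,4)}+N^{1/2-A/(2d)}$ up to logarithms, under a dependence condition that implies ours with the same $A$. Theorem 1 improves both exponents to their optimal values, without stationarity. Zhang and Zhou (2024) approximate the law of the maximum of $V$ local averages of a planar non-stationary field, for $V$ below the power $M/5$ of the bandwidth.

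Several of our tools are borrowed. Smoothing with the covariance not yet revealed goes back to Bolthausen (1982). Transport bounds through Gaussian shifts and Hermite expansions appear in Zhai (2018), Bonis (2020) and Fang and Koike (2023). For other high-dimensional couplings, see Eldan, Mikulincer and Zhai (2020), Su and Sun (2026), and Cattaneo, Masini and Underwood (2026). The factorization norm and the determinant bound come from discrepancy theory (Lovász, Spencer and Vesztergombi, 1986; Matoušek, Nikolov and Talwar, 2020), which Beck (1985) connected to lower bounds for couplings.

Section 2 describes the estimators and the bootstrap. Section 3 introduces the model and states the coupling theorem and its converse. Section 4 applies them to simultaneous inference. All proofs are in the appendices.

Throughout, $|\cdot|$ is the Euclidean norm or the cardinality, $\|\cdot\|$ is the operator norm, $\|\cdot\|_q$ is the $L^q$ norm, and $\preceq$ is the positive semi-definite order. Rectangles are axis-parallel.

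## 2 Methodology

### 2.1 Point estimation

Suppose we observe $X_i=\mu_i+\epsilon_i$ for $i\in\Lambda$, where $\mathbf E\epsilon_i=0$. After normalization, the stochastic errors of $V$ linear estimators are $\langle c_v,\epsilon\rangle$ for unit vectors $c_v\in\mathbf R^\Lambda$. A simultaneous confidence region needs the quantiles of

$$
T=\max_{v\le V}|\langle c_v,\epsilon\rangle|.
$$

Fix a constant $C_0$. We call a unit vector $c$ a *window of size $\kappa$* if

$$
c=\sum_R\pi_R\mathbf 1_{R\cap\Lambda},\qquad \sum_R|\pi_R|\le C_0\kappa^{-1/2},
$$

where the sum runs over rectangles with $|R\cap\Lambda|\le C_0\kappa$.

Normalized rectangle sums are windows. So are the Nadaraya–Watson weights on a box, which are proportional to $\prod_l G((i_l-x_l)/\mathcal K_l)$. Here $G\ge0$ is continuous, symmetric, supported on $[-1,1]$ and decreasing on $[0,1]$, with $G(0)=1$, and each bandwidth $\mathcal K_l\geq 1$ is at most the corresponding side length. Each factor is a convex combination of indicators of intervals, so the size is $\prod_l\mathcal K_l$. The centre $x$ may lie on the boundary.

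### 2.2 The multiplier bootstrap

We use the homogeneous bootstrap of Zhang and Zhou (2024), written with dependent multipliers.

**Algorithm 1.** The inputs are residuals $\widehat\epsilon_i$, a bandwidth $\mathcal B$ and a level $q\in(0,1)$.

1. Independently of the data, generate a centred Gaussian field $\{f_i\}$ with $\mathbf Ef_if_j=K(i-j)$, where $K(h)=\exp(-|h|^2/2\mathcal B^2)$.
2. Compute $T^*=\max_v|\sum_i c_{v,i}\widehat\epsilon_if_i|$.
3. Use the conditional $q$-quantile $C_q^*$ of $T^*$ as the critical value for $T$.

## 3 The Non-stationary Random Field Model

Let $e_j$, $j\in\mathbf Z^d$, be independent but not necessarily identically distributed. Let $\Lambda\subset\mathbf Z^d$ have $N\ge2$ sites, and let $M>2$. Each $\epsilon_i\in L^M$ is a measurable function of $(e_j)$, which may depend on $i$ and $\Lambda$ in any way. Write $\epsilon_i^{[j]}$ for the value obtained when $e_j$ is replaced by an independent copy, and put

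$$
\delta(k)=\max_{i\in\Lambda}\|\epsilon_i-\epsilon_i^{[i+k]}\|_M .
$$

**Definition 1.** Let $A>0$. The field is *$(M,A)$-dependent with constant $\Theta$* if $\mathbf E\epsilon_i=0$ for all $i$ and

$$
\sum_{|k|\ge r}\delta(k)\le\Theta(1+r)^{-A}\qquad\text{for all } r\ge0 .
$$

It is *non-degenerate with constant $c_0$* if, in addition, $\mathrm{Cov}(\epsilon)\succeq c_0\Theta^2\,\mathrm{Id}$.

The $(M,\alpha)$-short range dependent fields of Zhang and Zhou (2024) correspond to $d=2$ and $A=\alpha-2$. Non-degeneracy is their covariance assumption.

The complexity of a family of linear forms $a=(a_{v,i})\in\mathbf R^{V\times\Lambda}$ is measured by its factorization norm

$$
\gamma_2(a)=\min\Big\{\max_v|\theta_v|\cdot\max_i|x_i| \;:\; a_{v,i}=\langle\theta_v,x_i\rangle\ \text{for all } v,i\Big\},
$$

where $\theta_v$ and $x_i$ range over a Euclidean space of any dimension. For instance, $\gamma_2(a)\le1$ if the rows lie in the unit ball of a reproducing kernel Hilbert space whose kernel is bounded by one.

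**Theorem 1.** *Suppose the field is $(M,A)$-dependent with constant $\Theta$, and let $a\in\mathbf R^{V\times\Lambda}$. Then $\epsilon$ can be coupled with a centred Gaussian field $Z$ such that $\mathrm{Cov}(Z)=\mathrm{Cov}(\epsilon)$ and*

$$
\mathbf E\max_{v\le V}\Big|\sum_{i\in\Lambda}a_{v,i}(\epsilon_i-Z_i)\Big|\le CM\Theta\,\gamma_2(a)\,\rho\,\{\log(8NV)\}^6 .
$$

*Here $C$ depends only on $d$ and $A$, and one may take*

*(i) $\rho=N^{1/M}+N^{1/2-A/(d+A)}$ in general;*

*(ii) $\rho=c_0^{-1/2}\big(N^{1/M}+N^{1/2-A/d}\big)$ if the field is non-degenerate with constant $c_0$.*

**Corollary 1.** *In either case of Theorem 1 there is a coupling such that*

$$
\mathbf E\max_{R}\Big|\sum_{i\in R\cap\Lambda}(\epsilon_i-Z_i)\Big|\le CM\Theta\,\rho\,(\log N)^{d+6},
$$

*where $R$ ranges over all rectangles.*

**Example 2 (Light tails).** Suppose Definition 1 holds for every $M>2$, with a fixed $A$ and with $\Theta$ polynomial in $M$. Take $M=\log N$ in Corollary 1. The error is then a power of $\log N$ if $A\ge d$. The same is true if $A\ge d/2$ and the eigenvalues of $\mathrm{Cov}(\epsilon)$ are bounded away from zero.

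A bounded finitary factor of an i.i.d. field whose coding radius has exponential tails satisfies $\delta(k)\le Ce^{-c|k|/M}$, so it is covered. The Ising model of Example 1 is such a factor (van den Berg and Steif, 1999).

The next result shows that every polynomial factor in Theorem 1 is needed.

**Theorem 2.** *Fix $d$, $M$ and $A$. There are constants $c,c_0,\Theta>0$ with the following property. For each of (i)–(iii), there are arbitrarily large boxes $\Lambda$ and $(M,A)$-dependent fields with constant $\Theta$ such that, in every coupling with a centred Gaussian field of the same covariance, $\mathbf E\max_R|\sum_{i\in R\cap\Lambda}(\epsilon_i-Z_i)|$ is at least*

*(i) $cN^{1/M}$, for a field that is non-degenerate with constant $c_0$;*

*(ii) $cN^{1/2-A/d}$, for a field that is non-degenerate with constant $c_0$;*

*(iii) $cN^{1/2-A/(d+A)}$, if $d\ge2$. For $d=1$ this holds with the rectangles replaced by a family of disjoint sets, for which $\gamma_2=1$.*

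*(iv) Moreover, for every matrix $a$ there are independent centred $\epsilon_i\in\{0,\pm1\}$ such that the left side in Theorem 1 is at least $c\gamma_2(a)/\log(2N)$ in every such coupling.*

**Remark 1.** We have not optimized the logarithmic powers. The bounds hold in mean on each finite domain, which suits triangular arrays, and we do not claim an almost sure statement for an infinite field. The boxes in Theorem 2(iii) are not cubes in general.

## 4 Theory of Estimation and Bootstrap

In this section $N\to\infty$, all constants are fixed, and $\rho=N^{1/M}+N^{1/2-A/d}$. Let $T^Z=\max_v|\langle c_v,Z\rangle|$, and let $Prob^*$ denote probability given the data.

**Assumptions.**

1. The field is $(M,A)$-dependent and non-degenerate. Each $c_v$ is a window of some size $\kappa_v\ge\kappa$, and $V\le N^{C_0}$.
2. $M>4$. For some $\zeta>0$ we have $\kappa\ge N^\zeta\rho^2$ and $\max_i|\widehat\epsilon_i-\epsilon_i|=O_p(N^{-\zeta})$. Also $\mathcal B=N^\beta$ with $0<\beta<\zeta/(2d+2A)$.

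**Theorem 3.** *Under Assumption 1,*

$$
\sup_x|Prob(T\le x)-Prob(T^Z\le x)|\le C\big\{\rho\,\kappa^{-1/2}(\log N)^{d+7}\big\}^{1/2}.
$$

*If Assumption 2 also holds, then $\sup_x|Prob^*(T^*\le x)-Prob(T\le x)|=o_p(1)$ and $Prob(T\le C_q^*)\to q$.*

**Example 3.** Consider the setting of Zhang and Zhou (2024) on an $n\times n$ grid, with a Lipschitz mean and $(M,\alpha)$-short range dependent non-degenerate noise. Use the Nadaraya–Watson estimator at every grid point, with any set of integer bandwidths in the range

$$
n^{\zeta}\big(n^{2/M}+n^{3-\alpha}\big)\le\mathcal K\le n^{1/2-\zeta}.
$$

The proof of Theorem 3 gives $T=O_p(\sqrt{\log n})$. The residuals from any one of these bandwidths therefore have uniform error $O_p(\mathcal K/n+\sqrt{\log n}/\mathcal K)$, and Assumption 2 holds with a smaller $\zeta$. The normalized bias is $O(\mathcal K^2/n)$, which is negligible by Lemma A.3(i).

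Thus Algorithm 1 gives asymptotically exact confidence regions for the mean, simultaneously over all locations and all these bandwidths. The range is non-empty for small $\zeta$ as soon as $M>4$ and $\alpha>5/2$. To cover the interior grid at a single bandwidth, the conditions of Zhang and Zhou (2024) require $M>20$ and $\alpha>5$.

## Appendix A Preliminaries

Throughout the proofs, $g$ is a standard Gaussian vector independent of everything else, and $\mathcal E(w)=\exp(\langle w,g\rangle-|w|^2/2)$.

**Lemma A.1.** *Let $\ell\ge2$. Suppose a finite family $(W_J)$ splits into at most $3^d$ subfamilies, each consisting of independent variables.*

*(i) If the $W_J$ are positive semi-definite matrices of order $D\le e^\ell$ with $\|W_J\|\le t$, then the $L^{2\ell}$ norm of $\|\sum W_J\|$ is at most $C(\|\sum\mathbf EW_J\|+\ell t)$.*

*(ii) If the $W_J$ are vectors, then $\|\sum(W_J-\mathbf EW_J)\|_\ell\le C\sqrt\ell\,\|(\sum|W_J|^2)^{1/2}\|_\ell$.*

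*Proof.* It suffices to treat one subfamily. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) gives $Prob(\|\sum W_J\|\ge x)\le De^{-x/t}$ for $x\ge e^2\|\sum\mathbf EW_J\|$. Integrating this proves (i). Part (ii) follows from symmetrization and the Kahane–Khintchine inequality. ∎

**Lemma A.2.** *Let $\nu[\cdot]$ denote integration against a finite measure. Let $p$ be a bounded scalar function and $w$ a vector function with $|w|\le\varsigma$, where $\varsigma\sqrt\ell\le C'$ and $\ell\ge2$. Then, with $C$ depending only on $C'$,*

$$
\big\|\nu[p(\mathcal E(w)-1-\langle w,g\rangle)]\big\|_\ell\le C\ell\varsigma\,\nu[p^2]^{1/2}\,\|\nu[ww^\top]\|^{1/2}.
$$

*Proof.* For $n\ge2$, the component in the $n$th Wiener chaos has $L^2$ norm $|\nu[p\,w^{\otimes n}]|/\sqrt{n!}$. By hypercontractivity (Janson, 1997, Theorem 5.10), its $L^\ell$ norm is at most $\ell^{n/2}$ times larger.

Let $B$ be a tensor of order $n$ with $|B|=1$. Slice it into vectors $B_\iota$ indexed by its last $n-1$ coordinates. By Cauchy–Schwarz, $\langle B,w^{\otimes n}\rangle^2\le\varsigma^{2(n-1)}\sum_\iota\langle B_\iota,w\rangle^2$. The right side has $\nu$-integral at most $\varsigma^{2(n-1)}\|\nu[ww^\top]\|$. Hence

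$$
|\nu[p\,w^{\otimes n}]|\le\varsigma^{n-1}\nu[p^2]^{1/2}\|\nu[ww^\top]\|^{1/2}.
$$

Finally, $\sum_{n\ge2}\ell^{n/2}\varsigma^{n-1}/\sqrt{n!}\le C\ell\varsigma$. ∎

The next lemma is quoted from Chernozhukov, Chetverikov and Kato (2015, 2017).

**Lemma A.3.** *Let $\xi,\xi'\in\mathbf R^V$ be centred Gaussian vectors, and let the variances of $\xi$ lie between two positive constants.*

*(i) For all $x$ and all $t>0$, $Prob(x<\max_v|\xi_v|\le x+t)\le Ct\sqrt{\log(2V)}$.*

*(ii) If the covariance matrices differ entrywise by at most $t<1$, then the distribution functions of $\max_v|\xi_v|$ and $\max_v|\xi_v'|$ differ by at most $Ct^{1/3}\{\log(2V/t)\}^{2/3}$.*

## Appendix B Proofs of theorems in Section 3

### B.1 Reduction and parameters

By scaling, assume $\Theta=\gamma_2(a)=1$. Write $a_{v,i}=\langle\theta_v,x_i\rangle$, where $\theta_v$ and $x_i$ lie in the unit ball of $\mathbf R^D$ and $D\le N$. Put

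$$
F=\sum_ix_i\epsilon_i,\qquad \Sigma_0=\sum_ix_ix_i^\top\preceq N\,\mathrm{Id},\qquad \ell=\log(8NV).
$$

A *test function* is $\varphi(x)=f(\langle\theta_1,x\rangle,\dots,\langle\theta_V,x\rangle)$, where $f$ is 1-Lipschitz for the maximum norm and is smooth with bounded derivatives. Test functions satisfy

$$
|\langle\nabla\varphi(x),y\rangle|\le\max_v|\langle\theta_v,y\rangle|\le|y|. \tag{B.1}
$$

By mollification, Kantorovich–Rubinstein duality and the gluing lemma, Theorem 1 follows if every test function satisfies

$$
|\mathbf E\varphi(F)-\mathbf E\varphi(\mathrm{Cov}(F)^{1/2}g)|\le CM\rho\,\ell^6. \tag{B.2}
$$

We prove both cases together. In case (i) put $\eta=A/2$ and $c_0=1$. In case (ii) put $\eta=0$; here $c_0\le1$, because $\mathrm{Var}(\epsilon_i)\le1$ by Lemma B.1 below. Let $r=N^{1/(d+2\eta)}$. In both cases

$$
\sqrt N\,r^{-A}=r^{d/2+\eta-A},\qquad \rho=c_0^{-1/2}\big(N^{1/M}+r^{d/2+\eta-A}\big).
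$$

Let $b=C_1M\rho$, where $C_1\ge1$ is a large constant. Until the end of Section B.3, constants depend only on $d$ and $A$.

### B.2 An orthogonal multiscale decomposition

Enumerate $\mathbf Z^d$ in order of non-decreasing Euclidean norm. Let $\xi_{i,k}$ be the increment in the conditional expectation of $\epsilon_i$ when $e_{i+k}$ is added to the variables $e_{i+k'}$ with $k'$ preceding $k$. Then $\epsilon_i=\sum_k\xi_{i,k}$ and $\|\xi_{i,k}\|_M\le\delta(k)$.

**Lemma B.1.** *For each $k$ and any vectors $y_i$,*

$$
\Big\|\sum_iy_i\xi_{i,k}\Big\|_M\le M\delta(k)\Big(\sum_i|y_i|^2\Big)^{1/2}.
$$

*For the $L^2$ norm, the factor $M$ can be omitted.*

*Proof.* Order the sites by non-decreasing $\langle i,k\rangle$. Suppose $i'$ precedes $i$ and $i+k=i'+k'$ with $|k'|\le|k|$. Then $\langle k',k\rangle\ge|k|^2$, which forces $k'=k$ and $i'=i$, a contradiction. So no earlier term involves $e_{i+k}$. Since $\xi_{i,k}$ integrates to zero in $e_{i+k}$, the terms are martingale differences. The square function inequality for Hilbert-valued martingales holds with constant $M-1$ (Burkholder, 1988), and Minkowski's inequality completes the proof. ∎

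Let $\Gamma$ be the set of sites within distance $r$ of $\Lambda$, so that $|\Gamma|\le3^dN^2$. A square-integrable function $Y$ of $(e_j)_{j\in\Gamma}$ has the orthogonal Hoeffding decomposition $Y=\sum_{S\subset\Gamma}Y_S$, in which

$$
\mathbf E[Y\mid e_j,\,j\in B]=\sum_{S\subset B}Y_S .
$$

Let $\mathbf E_j$ integrate out $e_j$, and put $\partial_jY=Y-\mathbf E_jY=\sum_{S\ni j}Y_S$.

For $m$ a power of two and $z\in\mathbf Z^d$, call $mz+\{0,\dots,m-1\}^d$ an *$m$-cell*. Put $B_{m,z}=mz+\{0,\dots,2m-1\}^d$. The *scale* of a non-empty set $S$ is the least $m$ such that $S$ lies in some $B_{m,z}$. Its *position* is the index $z$ of the $m$-cell containing the coordinatewise minimum of $S$, and then $S\subset B_{m,z}$. A set of $\ell^\infty$-diameter at most $m$ has scale at most $m$.

Let $\Pi_{m,z}$ keep the Hoeffding components of scale $m$ and position $z$. These are mutually orthogonal projections in $L^2$, and they commute with each $\partial_j$.

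The box $B_{m,z}$ is a union of at most $4^d$ cells of side $\max(1,m/2)$. Whether a subset of the box has scale $m$ and position $z$ depends only on which of these cells it meets. By inclusion–exclusion, $\Pi_{m,z}$ is therefore a signed sum of at most $C$ conditional expectations. In particular, its norm on $L^M$ and on $L^\infty$ is at most $C$.

Only scales $m\le4r$ will occur. Let $L\le C\ell$ be their number.

**Lemma B.2.** *There is a centred function $Y=\sum_{m\le4r}\sum_zY^{m,z}$ of $(e_j)_{j\in\Gamma}$, with $Y^{m,z}=\Pi_{m,z}Y$, such that*

*(a) $|Y^{m,z}|\le Cb\,m^{-\eta}$;*

*(b) $\mathbf E|Y^{m,z}|^2\le Cm^{d-2A}$;*

*(c) $\sum_z\mathrm{Cov}(Y^{m,z})\preceq Cm^{-2A}\Sigma_0$;*

*(d) $\mathbf E|\partial_jY|^2\le1$ for every $j$;*

*(e) $\mathbf E|F-Y|^2\le CLb^2$.*

*Proof.* Put $\bar F=\sum_{|k|\le r}\sum_ix_i\xi_{i,k}$. By Lemma B.1, $\|F-\bar F\|_2\le\sqrt Nr^{-A}\le\rho$.

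Every Hoeffding component of $\xi_{i,k}$ contains the site $i+k$ and has diameter at most $2|k|$. Hence $\bar F$ is the sum of the blocks $F^{m,z}=\Pi_{m,z}\bar F$ with $m\le4r$, and

$$
F^{m,z}=\Pi_{m,z}\sum_{k\in K_m}\ \sum_{i:\,i+k\in B_{m,z}}x_i\xi_{i,k}.
$$

Here $K_1=\{k:|k|\le r\}$, and $K_m=\{k:m/4<|k|\le r\}$ for $m\ge2$. In all cases $\sum_{k\in K_m}\delta(k)\le Cm^{-A}$.

Let $n_{z,k}$ be the number of terms in the inner sum. Then $n_{z,k}\le(2m)^d$ and $\sum_zn_{z,k}=2^dN$. Lemma B.1 gives (b) for $F^{m,z}$. Together with Minkowski's inequality, it also gives

$$
\Big(\sum_z\mathbf E|F^{m,z}|^M\Big)^{1/M}\le CM\sum_{k\in K_m}\delta(k)\Big(\sum_zn_{z,k}^{M/2}\Big)^{1/M}\le CM\,N^{1/M}m^{d/2-d/M-A}. \tag{B.3}
$$

By orthogonality, for every $\theta$,

$$
\sum_z\mathbf E\langle\theta,F^{m,z}\rangle^2\le\Big\|\sum_{k\in K_m}\sum_i\langle\theta,x_i\rangle\xi_{i,k}\Big\|_2^2\le Cm^{-2A}\,\theta^\top\Sigma_0\theta .
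$$

This is (c) for $F^{m,z}$. Moreover $\|\partial_j\bar F\|_2\le\sum_i\delta(j-i)\le1$, which is (d) for $\bar F$.

Now let $\tau_m$ be the nearest-point map onto the centred ball of radius $bm^{-\eta}$, and define

$$
Y^{m,z}=\Pi_{m,z}\,\tau_m(F^{m,z}).
$$

Then (a) holds. Properties (b) and (c) are preserved because $|\langle\theta,\tau_m(x)\rangle|\le|\langle\theta,x\rangle|$. For (d), note that $\mathbf E|\partial_jX|^2=\frac12\mathbf E|X-X^{[j]}|^2$ and that $\tau_m$ is 1-Lipschitz. Thus $\mathbf E|\partial_jY^{m,z}|^2\le\mathbf E|\partial_jF^{m,z}|^2$, and we sum over the orthogonal blocks.

Finally, (B.3) yields

$$
\sum_z\mathbf E|Y^{m,z}-F^{m,z}|^2\le(bm^{-\eta})^{2-M}\sum_z\mathbf E|F^{m,z}|^M\le(CM)^Mb^{2-M}\,N\,m^{M(d/2+\eta-A)-(d+2\eta)}.
$$

The factor $N\,m^{M(d/2+\eta-A)-(d+2\eta)}$ is monotone in $m$, and it is at most $\rho^M$ both at $m=1$ and at $m=r$. So it is at most $(C\rho)^M$ for $1\le m\le4r$. If $C_1$ is large, the display is at most $b^2$. Summing over the scales proves (e). ∎

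### B.3 Proof of Theorem 1

Put $\sigma=L\sqrt\ell\,b$.

**Step 1: interpolation.** For $u\ge0$, let $I\subset\Gamma$ contain each site with probability $1-e^{-u}$, independently across sites and of the innovations. Let $\mathcal G$ be generated by $I$ and $(e_j)_{j\in I}$, so that $\mathbf E[Y\mid\mathcal G]=\sum_{S\subset I}Y_S$. Define

$$
R_u=\mathrm{Cov}\big(Y-\mathbf E[Y\mid\mathcal G]\big)=\sum_SProb(S\not\subset I)\,\mathrm{Cov}(Y_S),\qquad \Omega=R_u+\sigma^2\,\mathrm{Id},
$$

$$
W=\mathbf E[Y\mid\mathcal G]+\Omega^{1/2}g,\qquad \Psi(u)=\mathbf E\varphi(W).
$$

At $u=0$, the vector $W$ is Gaussian with covariance $\mathrm{Cov}(Y)+\sigma^2\mathrm{Id}$. At $U=\log|\Gamma|\le C\ell$, Lemma B.2(d) gives

$$
\mathrm{tr}\,R_U\le e^{-U}\sum_S|S|\,\mathbf E|Y_S|^2=e^{-U}\sum_{j\in\Gamma}\mathbf E|\partial_jY|^2\le1 .
$$

By (B.1), removing the noise $\sigma g$ changes the expectation of $\varphi$ by at most $C\sigma\sqrt\ell$. Replacing $Y$ by $F$ changes it by at most $C\sqrt L\,b$, by Lemma B.2(e). The same bound holds for the corresponding Gaussian vectors, which we realize with the joint covariance of $(Y,F)$. Therefore $\Psi(0)$ and $\Psi(U)$ are within $C\ell^2b$ of the two expectations in (B.2). It remains to prove that

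$$
|\Psi'(u)|\le C\ell^5b\qquad\text{for all } u>0. \tag{B.4}
$$

Fix $u$. For $j\in\Gamma\setminus I$, revealing $e_j$ produces the jump

$$
\Delta_j=\sum_{S:\,S\setminus I=\{j\}}Y_S=\sum_m\Delta_j^m,
$$

where $\Delta_j^m$ collects the sets of scale $m$. For a quantity $X_j$ built from these jumps, write

$$
\nu_J[X]=\sum_{j\in (J\cap\Gamma)\setminus I}\mathbf E_jX_j,\qquad \nu=\nu_\Gamma .
$$

Given $\mathcal G$, this is integration against a finite measure, and $\nu[\Delta]=0$. By orthogonality,

$$
Q_m:=\mathbf E\nu[\Delta^m(\Delta^m)^\top]=\sum_{S\text{ of scale }m}Prob(|S\setminus I|=1)\,\mathrm{Cov}(Y_S),
$$

and $Q:=\mathbf E\nu[\Delta\Delta^\top]=\sum_mQ_m=-dR_u/du$. In particular, using Lemma B.2(c),

$$
Q_m\preceq R_u,\qquad Q_m\preceq Cm^{-2A}\Sigma_0. \tag{B.5}
$$

As $u$ increases, each site outside $I$ enters it at rate one. Hence

$$
\Psi'(u)=\mathbf E\nu\big[\varphi(W+\Delta)-\varphi(W)-\langle\Delta,\nabla\varphi(W)\rangle\big]-\tfrac12\mathrm{tr}\big(Q\,\mathbf E\nabla^2\varphi(W)\big). \tag{B.6}
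$$

**Step 2: shrinking the jumps.** Set

$$
\omega_m=m^{A/2}\ \text{ in case (i)},\qquad \omega_m=\max\{1,\sqrt{c_0}\,m^Ae^{-u/2}\}\ \text{ in case (ii)},
$$

and let $H_m=\omega_m^2Q_m+\sigma^2\mathrm{Id}$. We claim that

$$
H_m\preceq Cm^{2\eta}\,\Omega. \tag{B.7}
$$

In case (i) this follows from $Q_m\preceq R_u$. In case (ii), non-degeneracy and Lemma B.2(e) give

$$
c_0\Sigma_0\preceq\mathrm{Cov}(F)\preceq C\big(\mathrm{Cov}(Y)+\sigma^2\mathrm{Id}\big)\preceq Ce^u\Omega,
$$

because $Prob(S\not\subset I)\ge e^{-u}$ for non-empty $S$. The two inequalities in (B.5) now imply (B.7).

For $s\ge0$, put $\Phi_m=\exp(-sH_m^{-1})$ and

$$
\Delta(s)=\sum_m\Phi_m\Delta^m,\qquad \Xi=-\frac{d\Delta(s)}{ds}=\sum_mH_m^{-1}\Phi_m\Delta^m,\qquad w=\Omega^{-1/2}\Delta(s).
$$

The curve $\Delta(s)$ runs from $\Delta$ to $0$ and converges exponentially fast. So the bracket in (B.6) equals

$$
\int_0^\infty\langle\Xi,\nabla\varphi(W+\Delta(s))-\nabla\varphi(W)\rangle\,ds .
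$$

Likewise, $\frac12\langle\Delta,B\Delta\rangle=\int_0^\infty\langle\Xi,B\Delta(s)\rangle\,ds$ for every symmetric matrix $B$. We apply this with $B=\mathbf E\nabla^2\varphi(W)$.

Under the expectation in $g$, a change of variables replaces $\nabla\varphi(W+\Delta(s))$ by $\nabla\varphi(W)\mathcal E(w)$. Gaussian integration by parts gives $\mathbf E\nabla^2\varphi(W)=\mathbf E[\nabla\varphi(W)g^\top]\Omega^{-1/2}$. Thus (B.6) becomes

$$
\Psi'(u)=\int_0^\infty\mathbf E\langle\nabla\varphi(W),\mathcal V_s\rangle\,ds,
$$

$$
\mathcal V_s=\big(\nu[\Xi w^\top]-\mathbf E\nu[\Xi w^\top]\big)g+\nu\big[\Xi\,(\mathcal E(w)-1-\langle w,g\rangle)\big]. \tag{B.8}
$$

Since $\omega_m\le m^A$, (B.5) shows that the eigenvalues of $H_m$ lie in $[\sigma^2,\lambda^*]$, where $\lambda^*=\sigma^2+CN$. Define

$$
h=h(s)=\frac{2}{s+\sigma^2}\,e^{-s/(2\lambda^*)}.
$$

The inequality $e^{-x}\le1/(1+x)$ gives $\lambda^{-1}e^{-s/\lambda}\le h$ for $\lambda\in[\sigma^2,\lambda^*]$. Consequently,

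$$
\|H_m^{-1}\Phi_m\|\le h,\qquad L^2\ell\,b^2h\le2,\qquad \int_0^\infty h\,ds\le C\ell. \tag{B.9}
$$

We have $\mathbf E\max_v|X_v|\le e\max_v\|X_v\|_\ell$ for any $V$ random variables. By (B.1) and (B.9), the bound (B.4) will follow from

$$
\|\langle\theta,\mathcal V_s\rangle\|_\ell\le C\ell^4b\,h\qquad\text{whenever }|\theta|\le1. \tag{B.10}
$$

**Step 3: local estimates.** Fix $s$ and $\theta$. Write $\langle\theta,\Xi\rangle=p=\sum_mp_m$ and $w=\sum_mw_m$, where

$$
p_m=\langle\theta,H_m^{-1}\Phi_m\Delta^m\rangle,\qquad w_m=\Omega^{-1/2}\Phi_m\Delta^m .
$$

By (B.7) and (B.9),

$$
|p_m|\le h|\Delta^m|,\qquad |w_m|^2\le Cm^{2\eta}h\,|\Delta^m|^2. \tag{B.11}
$$

The matrix $\Phi_m$ is a function of $Q_m$ with $0\preceq\Phi_m\preceq\mathrm{Id}$. Also $\omega_m^2Q_m\preceq H_m$ and $Q_m\preceq\Omega$. Therefore

$$
\mathbf E\nu[p_m^2]\le h/\omega_m^2,\qquad \mathbf E\nu[w_mw_m^\top]\preceq\mathrm{Id}. \tag{B.12}
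$$

Let $J$ be an $m$-cell, and let $Y^J$ be the sum of the $2^d$ blocks $Y^{m,z}$ whose box contains $J$. For $j\in J\setminus I$,

$$
\Delta_j^m=\mathbf E[Y^J\mid\mathcal G,e_j]-\mathbf E[Y^J\mid\mathcal G].
$$

Given $\mathcal G$, these are projections of $Y^J$ onto mutually orthogonal subspaces. So $\nu_J[|\Delta^m|^2]\le\mathbf E[|Y^J|^2\mid\mathcal G]$. Lemma B.2(a), (b) and (B.11) now give

$$
|w_m|^2\le Cb^2h,\qquad \nu_J[|w_m|^2]\le Cb^2h,\qquad \nu_J[p_m^2]\le Cb^2h^2,\qquad \mathbf E\nu_J[|\Delta^m|^2]\le Cm^{d-2A}. \tag{B.13}
$$

Next let $m'<m$, with $J$ still an $m$-cell. We claim that

$$
\mathbf E\nu_J[|w_{m'}|^2]\le Cb^2\omega_m^2h. \tag{B.14}
$$

In case (i), split $J$ into $m'$-cells and use the last bound in (B.13). This gives

$$
(m')^{A}\,\mathbf E\nu_J[|\Delta^{m'}|^2]\le Cm^d=Cm^{d-A}\omega_m^2 .
$$

In case (ii), use $Prob(S\setminus I=\{j\})\le e^{-u}$ and Lemma B.2(d). This gives

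$$
\mathbf E\nu_J[|\Delta^{m'}|^2]\le e^{-u}m^d\le c_0^{-1}m^{d-2A}\omega_m^2 .
$$

In both cases the coefficient of $\omega_m^2$ is at most $Cc_0^{-1}m^{d+2\eta-2A}$, which is at most $C\rho^2$ because $1\le m\le4r$. With (B.11), this proves (B.14).

If $J$ is an $m$-cell and $X$ is built from jumps of scales at most $m$, then $\nu_J[X]$ depends only on the pairs $(\mathbf 1\{j\in I\},e_j)$ with $j$ in $J$ or in an adjacent $m$-cell. Grouping the cells by their index modulo 3 therefore makes Lemma A.1 applicable. Put

$$
P_m=\nu[p_m^2],\qquad O_m=\|\nu[w_mw_m^\top]\|,\qquad T_{m',m}=\max_{J\ m\text{-cell}}\nu_J[|w_{m'}|^2].
$$

Lemma A.1(i), together with (B.9) and (B.12)–(B.14), gives

$$
\|P_m\|_{2\ell}\le C\big(h/\omega_m^2+\ell b^2h^2\big)\le Ch,\qquad \|O_m\|_{2\ell}\le C,\qquad \|T_{m',m}\|_{2\ell}\le C\ell b^2\omega_m^2h. \tag{B.15}
$$

For the last bound we applied the lemma to the $m'$-cells inside each $J$. The maximum over $J$ costs a factor $|\Gamma|^{1/(2\ell)}\le C$.

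**Step 4: the two terms of (B.8).** The first term contributes $\langle\nu[pw]-\mathbf E\nu[pw],g\rangle$. Its $L^\ell$ norm is at most

$$
\sqrt\ell\,\sum_{m,m'}\big\|\nu[p_mw_{m'}]-\mathbf E\nu[p_mw_{m'}]\big\|_\ell .
$$

For a pair $(m,m')$, use cells $J$ of side $\max(m,m')$. By Lemma A.1(ii), the corresponding summand is at most $C\sqrt\ell\,\|\mathcal S\|_\ell^{1/2}$, where

$$
\mathcal S=\sum_J|\nu_J[p_mw_{m'}]|^2\le\sum_J\nu_J[p_m^2]\,\|\nu_J[w_{m'}w_{m'}^\top]\| .
$$

If $m'\ge m$, then (B.13) gives $\mathcal S\le Cb^2hP_m$, and so $\|\mathcal S\|_\ell\le Cb^2h^2$.

If $m'<m$, put $t_1=h/\omega_m^2$ and $t_2=\ell b^2h^2$. Then

$$
\mathcal S\le P_m\min(T_{m',m},O_{m'})\le\frac{P_m}{t_1+t_2}\,\big(t_1T_{m',m}+t_2O_{m'}\big).
$$

By Cauchy–Schwarz and (B.15), $\|\mathcal S\|_\ell\le C\ell b^2h^2$. Summing over the $L^2$ pairs, the first term contributes at most $CL^2\ell^{3/2}bh$.

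For the second term, apply Lemma A.2 conditionally on $\mathcal G$, with $\varsigma=CLb\sqrt h$. This choice is admissible by (B.13) and (B.9). The triangle inequality in $L^2(\nu)$ gives

$$
\nu[p^2]^{1/2}\le\sum_mP_m^{1/2},\qquad \|\nu[ww^\top]\|^{1/2}\le\sum_mO_m^{1/2}.
$$

By Cauchy–Schwarz and (B.15), the second term contributes at most $C\ell L^3bh$.

Since $L\le C\ell$, this proves (B.10), and hence (B.4) and (B.2). ∎

### B.4 Proof of Corollary 1

There are at most $N^{2d}$ non-empty sets of the form $R\cap\Lambda$. To bound their factorization norm, replace each coordinate of the sites by its rank in $\{1,\dots,N\}$. Every rectangle is then a disjoint union of at most $C(\log N)^d$ products of dyadic intervals, and every site lies in at most $C(\log N)^d$ such products. Taking $\theta_v$ and $x_i$ to be the corresponding incidence vectors gives $\gamma_2\le C(\log N)^d$. Now apply Theorem 1. ∎

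### B.5 Proof of Theorem 2

Constants may now depend on $M$. In (i)–(iii), the $e_i$ are independent standard normal variables.

(i) Let $\epsilon_i=e_i+N^{1/M}e_i'$, where the $e_i'\in\{0,\pm1\}$ are independent of each other and of $e$, with $Prob(e_i'=1)=Prob(e_i'=-1)=1/(2N)$. The innovations are the pairs $(e_i,e_i')$. The field is independent, with bounded $M$th moments and variances in $[1,2]$. We have $\mathbf E\max_i|\epsilon_i|\ge N^{1/M}/2-C\sqrt{\log N}$, whereas $\mathbf E\max_i|Z_i|\le C\sqrt{\log N}$. Since single sites are rectangles, the claim follows.

(ii) Let $\Lambda=\{1,\dots,n\}^d$ and $\bar e=N^{-1/2}\sum_{i\in\Lambda}e_i$. Put

$$
\epsilon_i=e_i+n^{-A-d/2}(\bar e^2-1).
$$

Then $\delta(k)\le C\mathbf 1\{k=0\}+Cn^{-A-d}\mathbf 1\{|k|_\infty<n\}$, so Definition 1 holds. Also $\mathrm{Cov}(\epsilon)\succeq\mathrm{Id}$.

The total sum equals $\sqrt N\{\bar e+t(\bar e^2-1)\}$, where $t=n^{-A}$. The function $\sqrt N\sin(x/\sqrt N)$ is 1-Lipschitz and has mean zero under every centred Gaussian law. Its mean at the total sum is $\sqrt N\{-te^{-1/2}+O(t^2)\}$. Hence the error on $R=\Lambda$ is at least $c\sqrt N\,n^{-A}$ in mean for large $n$.

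(iii) Let $m$ be a large integer and $n=\lceil m^A\rceil$. The box

$$
\Lambda=\{1,\dots,2m\}\times\{1,\dots,nm\}\times\{1,\dots,m\}^{d-2}
$$

has $N\asymp m^{d+A}$ sites. It splits into $n$ pairs of adjacent cubes $J_t,J_t'$ of side $m$, such that $J'=\bigcup_tJ_t'$ is a rectangle. Put $\bar e_t=m^{-d/2}\sum_{i\in J_t}e_i$ and

$$
\epsilon_i=e_i\ \text{ on }J_t,\qquad \epsilon_i=m^{-A-d/2}(\bar e_t^2-1)\ \text{ on }J_t'.
$$

Definition 1 holds as in (ii). The sums of $\epsilon$ over $J_t$ and over $J'$ are $m^{d/2}\bar e_t$ and $m^{d/2-A}\sum_t(\bar e_t^2-1)$. They are uncorrelated. So the corresponding sums of $Z$ are $m^{d/2}g_t$ and $m^{d/2-A}\sqrt{2n}\,g_0$, where $g_0,\dots,g_n$ are independent standard normal variables.

Let $\mathcal D$ be the largest error over these $n+1$ rectangles. Since $|\bar e_t-g_t|\le m^{-d/2}\mathcal D$, we obtain

$$
m^{d/2-A}\Big|\sqrt{2n}\,g_0-\sum_{t=1}^n(g_t^2-1)\Big|\le\mathcal D\Big(1+m^{-A}\sum_{t=1}^n(|\bar e_t|+|g_t|)\Big).
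$$

Conditioning on $g_1,\dots,g_n$ shows that the left side exceeds $cm^{d/2-A}\sqrt n$ with probability at least $3/4$. By Markov's inequality, the bracket on the right is at most $C$ with probability at least $3/4$. Thus, with probability at least $1/2$,

$$
\mathcal D\ge cm^{(d-A)/2}\asymp N^{1/2-A/(d+A)} .
$$

For $d=1$, place the intervals $J_t$ and $J_t'$ alternately on the line, and use the disjoint sets $J_1,\dots,J_n,J'$.

(iv) Matoušek, Nikolov and Talwar (2020) prove that $a$ has a $k\times k$ submatrix $B$, for some $k$, with $|\det B|^{1/k}\ge c\gamma_2(a)/\log(2N)$. Let the $\epsilon_i$ be independent signs on the columns of $B$, and zero elsewhere. Then $B\epsilon$ takes at most $2^k$ values, while $BZ$ has density at most $(2\pi)^{-k/2}/|\det B|$. For $t=|\det B|^{1/k}/4$, every coupling therefore satisfies

$$
Prob(|B\epsilon-BZ|_\infty\le t)\le\frac{(4t)^k}{(2\pi)^{k/2}|\det B|}\le\frac12 . \qquad ∎
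$$

## Appendix C Proof of Theorem 3

Here $\ell=\log N$, and constants may depend on all the fixed parameters.

**Gaussian approximation.** By Corollary 1 and the definition of a window, $\mathbf E|T-T^Z|\le C\rho\kappa^{-1/2}\ell^{d+6}$. The variances of the $\langle c_v,Z\rangle$ are bounded below by non-degeneracy and above by Lemma B.1. By Markov's inequality and Lemma A.3(i), the distance between the two distribution functions is at most

$$
Ct\sqrt\ell+C\rho\kappa^{-1/2}\ell^{d+6}/t\qquad\text{for every } t>0 .
$$

Optimizing in $t$ proves the first claim.

**Bootstrap.** Given the data, the bootstrap forms are centred Gaussian with covariance $\widehat\Sigma(\widehat\epsilon)$, where

$$
\widehat\Sigma_{vv'}(y)=\sum_{i,j}c_{v,i}c_{v',j}\,y_iy_j\,K(i-j).
$$

We compare this with $\Sigma_{vv'}=c_v^\top\mathrm{Cov}(\epsilon)c_{v'}$ in three steps.

*Bias.* Expanding in martingale differences along a fixed enumeration of the innovations gives

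$$
|\mathrm{Cov}(\epsilon_i,\epsilon_{i+h})|\le\gamma(h):=\sum_k\delta(k)\delta(k-h).
$$

Moreover $\sum_{|h|\ge t}\gamma(h)\le C(1+t)^{-A}$. We apply Cauchy–Schwarz at each lag and split the lags at $|h|=\sqrt{\mathcal B}$. This yields

$$
|\mathbf E\widehat\Sigma_{vv'}(\epsilon)-\Sigma_{vv'}|\le\sum_h\gamma(h)(1-K(h))\le C\mathcal B^{-\min(1,A/2)} .
$$

*Fluctuation.* Fix a lag $h$. Put $\chi_i=\epsilon_i\epsilon_{i+h}-\mathbf E\epsilon_i\epsilon_{i+h}$ if $i+h\in\Lambda$, and $\chi_i=0$ otherwise. By Hölder's inequality, $\chi$ is $(M/2,A)$-dependent with constant $\Theta_h=C(1+|h|)^A$.

Adding independent $N(0,\Theta_h^2)$ noise makes this field non-degenerate. Corollary 1 then applies with the rate $N^{2/M}+N^{1/2-A/d}\le C\rho^2$. The rectangle sums of the added noise and of the coupled Gaussian field have variances at most $C\Theta_h^2|R\cap\Lambda|$. A union bound for these Gaussian sums gives

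$$
\mathbf E\max_R\frac{|\sum_{i\in R\cap\Lambda}\chi_i|}{(\ell\,|R\cap\Lambda|)^{1/2}+\rho^2\ell^{d+6}}\le C\Theta_h .
$$

By symmetry of $\widehat\Sigma$, we may assume $\kappa_v\le\kappa_{v'}$. The weights $c_{v,i}c_{v',i+h}$ are a combination of indicators of rectangles with at most $C\kappa_v$ sites in $\Lambda$, and the coefficients have total mass at most $C(\kappa_v\kappa_{v'})^{-1/2}$. Summing over the lags, we get

$$
\mathbf E\max_{v,v'}|\widehat\Sigma_{vv'}(\epsilon)-\mathbf E\widehat\Sigma_{vv'}(\epsilon)|\le C\sum_hK(h)\Theta_h\Big(\sqrt{\frac\ell\kappa}+\frac{\rho^2\ell^{d+6}}{\kappa}\Big)\le C\mathcal B^{d+A}N^{-\zeta/2}\ell^{d+6}.
$$

*Residuals.* The matrix $(K(i-j))$ is positive semi-definite with norm at most $C\mathcal B^d$. In the seminorm that it defines, the vectors $(c_{v,i}\epsilon_i)_i$ have size $O_p(1)$, by the two previous steps. The vectors $(c_{v,i}(\widehat\epsilon_i-\epsilon_i))_i$ have size $O_p(\mathcal B^{d/2}N^{-\zeta})$. Both bounds are uniform in $v$. By Cauchy–Schwarz,

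$$
\max_{v,v'}|\widehat\Sigma_{vv'}(\widehat\epsilon)-\widehat\Sigma_{vv'}(\epsilon)|=O_p(\mathcal B^{d/2}N^{-\zeta}).
$$

By the choice of $\beta$, all three errors are $O_p(N^{-\zeta'})$ for some $\zeta'>0$. Lemma A.3(ii) and the first claim now give the consistency of the bootstrap distribution.

Finally, the distribution function of $T^Z$ is continuous. For each small $t>0$, the value $C_q^*$ lies between the $(q-t)$- and $(q+t)$-quantiles of $T^Z$ with probability tending to one. Hence $Prob(T\le C_q^*)\to q$. ∎
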